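\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Almost Dimension-Free Frame Bounds]{Almost Dimension-Free Frame Bounds via Random Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

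\begin{abstract}
We study the sharp frame bounds of Gaussian Gabor frames over lattices in $\R^{2d}$ as $d$ grows. For every density $\delta>1$ we find lattices whose condition number grows more slowly than any iterated logarithm of $d$, and we show that a redundancy of equally slow growth allows for almost tight frames. The proof uses a Marchenko--Pastur law for the frame operator of a random lattice.
\end{abstract}

\subjclass[2020]{42C15, 11H06, 60B20}
\keywords{Frame Bounds, Gabor Frames, Random Lattices, Theta Functions.}

\maketitle

\section{Introduction and Main Result}

In 2003, Strohmer \& Beaver \cite{StrBea03} asked which lattice of given density $\delta>1$ produces the best conditioned Gabor frame with a Gaussian window. They conjectured that in the plane it is the hexagonal lattice. For even density, the work of Janssen \cite{Jan96} expresses the frame bounds through theta functions. For these densities Faulhuber \cite{Fau18} deduced from a theorem of Montgomery \cite{Mon88} that the hexagonal lattice has the smallest upper frame bound, and in 2021 B\'etermin, Faulhuber \& Steinerberger \cite{BetFauSte21} proved that it has the largest lower frame bound. In 2024, Faulhuber \& Strohmer \cite{FauStr24} placed the problem, also in higher dimensions, next to sphere packing and covering. As with those problems, one cannot hope to name the optimal lattice in $\R^{2d}$ for every $d$. The basic question is then how the optimal frame bounds depend on $d$.

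All estimates for lattices that we know of are exponential in $d$. A product of $d$ planar frames has upper frame bound at least $1.15^d$, by Montgomery's theorem and \eqref{eq_sums} below, while its lower frame bound is at most $\delta$. The theta function which equals the upper frame bound in \cite{Fau18} is an upper estimate for every lattice, but by Poisson summation its value is never below $2^d$. For $d\ge2$ the density does not even decide the frame property \cite{Gro11}, and the criterion of Luef \& Wang \cite{LueWan23} for generic lattices requires $\delta>d^d/d!$. We will show that the exponential growth can be avoided almost entirely.

Besides Poisson summation and the duality principle, our main tool is the mean value formula of Siegel, Rogers and Schmidt \cite{Sie45,Rog55,Sch57}. A lattice $\Gamma\subset\R^N$ of density $\delta$ is called \emph{Haar random} if its law is $SL(N,\R)$-invariant. For $p<N$ and integrable $f$ the formula reads
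\begin{equation}\label{eq_Siegel}
\E\sum_{\substack{x_1,\dots,x_p\in\Gamma\\ \text{linearly independent}}}f(x_1,\dots,x_p)=\delta^p\int_{\R^{Np}}f(x)\,dx .
\end{equation}
We write $\log^*d$ for the number of times the logarithm has to be applied to $d$ in order to reach a value at most $1$.

\begin{theorem}[Main Result]\label{theorem_main}
Let $g(t)=2^{d/4}e^{-\pi|t|^2}$ be the standard Gaussian on $\R^d$. For a lattice $\L\subset\R^{2d}$, let $A(\L)$ and $B(\L)$ be the sharp frame bounds of the Gabor system $\mathcal G(g,\L)$.
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that the following holds with $K=C(1+\log^*d)$. For all $d\ge1$, $0<\eps<1$ and $\delta\ge(2^K/\eps)^K$ there is a lattice $\L\subset\R^{2d}$ of density $\delta$ with
\[
(1-\eps)\,\delta\le A(\L)\le B(\L)\le(1+\eps)\,\delta .
\]
\item[(b)] For every $\delta>1$ there is a constant $C_\delta$ such that for all $d\ge1$ there is a lattice $\L\subset\R^{2d}$ of density $\delta$ with
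\[
\frac{B(\L)}{A(\L)}\le\exp\big(C_\delta\,5^{\log^*d}\big).
\]
\end{enumerate}
\end{theorem}

For fixed $\eps$ and $\delta$, respectively, the threshold in (a) and the bound in (b) are $o(\log\log\cdots\log d)$ for any fixed number of logarithms. The condition $\delta>1$ is necessary by the density theorem and the Balian--Low theorem. As expanding a lattice does not increase $B$, part (a) also determines the minimal frame operator norm, for all $d$ and all $\delta>0$, up to a factor of this slow growth:
\[
\max\{1,\delta\}\le\inf_{\L\text{ of density }\delta}B(\L)\le\tfrac32\max\big\{2^{K(K+1)},\delta\big\}.
\]
Our lattices are not explicit and the constants are very large. We do not prove that the dependence on $d$ can be removed altogether. For irregular point sets, dimension-free bounds can be obtained from the solution of the Kadison--Singer problem \cite{MarSpiSri15,FreSpe19}, but the selection of points used there destroys the group structure.

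The proof has two parts. By \eqref{eq_Siegel}, all but an exponentially small portion of the spectrum of a random frame operator lies in a fixed interval. We then remove the remaining portion by attaching a good lattice of much smaller dimension, which leads to a recursion of depth $O(\log^*d)$. The idea of repairing a random lattice with a few extra dimensions goes back to the work of Rogers on coverings \cite{Rog59} and is akin to Forney's concatenated codes \cite{For66}. A commutative relative of (a) is the theorem of Ordentlich, Regev \& Weiss \cite{OrdRegWei23} on smooth lattice coverings of polynomial density. For matrices built from linear codes, a Marchenko--Pastur law was found by Babadi \& Tarokh \cite{BabTar11}.

The paper is arranged in the following way. Section \ref{sec_frame} collects what we need about Gabor frames. In Section \ref{sec_shear} we study randomly sheared products of lattices, and in Section \ref{sec_theta} we compute the moments of their frame operators. Part (a) of the main result is proved in Section \ref{sec_tight} and part (b) in Section \ref{sec_red}.

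\section{Gabor Frames}\label{sec_frame}

We identify $(x,\omega)\in\R^{2d}$ with $z=x+i\omega\in\CC^d$. Spans, ranks and linear independence are always taken over $\R$. We use the symmetric time-frequency shifts
\[
\rho(z)f(t)=e^{-\pi ix\cdot\omega}e^{2\pi i\omega\cdot t}f(t-x).
\]
They satisfy $\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w)$ with $\sigma(z,w)=\operatorname{Im}(z\cdot\bar w)$, so $\alpha_z(X)=\rho(z)X\rho(z)^*$ defines an action of $\CC^d$. Let $g_z=\rho(z)g$ and let $\Pi_z$ be the orthogonal projection onto $g_z$. Then $\int\Pi_z\,dz=I$, the map $z\mapsto e^{\pi|z|^2/2}g_z$ is holomorphic, and
\begin{equation}\label{eq_kernel}
\langle g_w,g_z\rangle=e^{\pi\bar z\cdot w-\frac\pi2|z|^2-\frac\pi2|w|^2},\qquad|\langle g_w,g_z\rangle|=e^{-\frac\pi2|z-w|^2},
\end{equation}
see \cite{Gro01}. For a discrete subgroup $\L\subset\CC^d$, the system $\mathcal G(g,\L)=\{g_\l\}_{\l\in\L}$ has the frame operator $S_\L=\sum_\l\Pi_\l$ and the Gram matrix $G_\L=(\langle g_\mu,g_\l\rangle)_{\l,\mu}$. The sharp frame bounds $A(\L)$ and $B(\L)$ are the extreme points of the spectrum of $S_\L$, and $B(\L)=\norm{G_\L}\ge1$. For a lattice of density $\delta(\L)=\operatorname{vol}(\L)^{-1}$ we put
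\[
\bar S_\L=\frac{S_\L}{\delta(\L)},\qquad b(\L)=\norm{\bar S_\L},\qquad\eps(\L)=\norm{\bar S_\L-I}.
\]
The adjoint lattice is $\L^\circ=i\L^*$, where $\L^*$ is the dual lattice. It has density $1/\delta(\L)$. The next result is due to \cite{DauLanLan95,Jan95,RonShe97}; for general lattices see \cite{JakLem16}.

\begin{proposition}[Duality principle]
The spectra of $\bar S_\L$ and $G_{\L^\circ}$ have the same minimum and the same maximum. In particular,
\begin{equation}\label{eq_duality}
B(\L^\circ)=b(\L),\qquad\eps(\L)=\norm{G_{\L^\circ}-I}\le\sum_{\mu\in\L^\circ\setminus\{0\}}e^{-\frac\pi2|\mu|^2}.
\end{equation}
\end{proposition}

Let $u\ge1$. By \eqref{eq_kernel}, $G_{u\L}$ is the entrywise product of $G_\L$ and a positive semidefinite matrix with unit diagonal. By Schur's theorem its spectrum lies in the convex hull of the spectrum of $G_\L$. Hence expanding a lattice does not increase $B$, and contracting a lattice increases neither $\eps$ nor $B/A$. For a discrete subgroup $\L$ of rank at most $s$ we also have
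\begin{equation}\label{eq_sums}
\sum_{\l\in\L}e^{-\pi|z-\l|^2}\le B(\L),\qquad\sum_{\l\in\L}e^{-\pi|\l|^2/u}\le u^{s/2}\sum_{\l\in\L}e^{-\pi|\l|^2}.
\end{equation}
The first sum is $\langle S_\L g_z,g_z\rangle$. The second inequality follows by Poisson summation in the span of $\L$, as in \cite{Ban93}.

We measure the size of spectral subspaces with a trace, following \cite{Rie81,DauLanLan95}. Let $\L$ be a lattice with fundamental domain $\Omega$, and let $\A_\L$ be the von Neumann algebra of all $X$ with $\alpha_\l(X)=X$ for $\l\in\L$. It contains $S_\L$ and carries the normal state
\[
\tau(X)=\delta(\L)\int_\Omega\langle Xg_z,g_z\rangle\,dz .
\]
This is a trace, because $\tau(X^*X)$ and $\tau(XX^*)$ are both integrals of $\delta(\L)|\langle Xg_z,g_w\rangle|^2$ over a fundamental domain for the diagonal action of $\L$. For $X\in\A_\L$ we have
\begin{equation}\label{eq_trace}
\delta(\L)\int_\Omega\alpha_z(X)\,dz=\tau(X)I,\qquad\tau(XS_\L)=\delta(\L)\langle Xg,g\rangle .
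\end{equation}
The first identity holds since $\rho$ is irreducible, and the second follows by unfolding the sum over $\L$. In particular, $\tau$ is $\alpha$-invariant and $A(\L)\le\delta(\L)\le B(\L)$. For self-adjoint $X$ we write $\tau(X>a)$ for the trace of the spectral projection of $(a,\infty)$, and likewise for other conditions. We recall that in any von Neumann algebra with a tracial state, two projections satisfy
\begin{equation}\label{eq_comparison}
\tau(P)+\tau(P')\le1\qquad\text{if}\quad\operatorname{ran}P\cap\operatorname{ran}P'=\{0\}.
\end{equation}
The following lemma shows that a sufficiently small portion of the spectrum cannot influence the frame bounds.

\begin{lemma}\label{lemma_net}
Let $\L\subset\CC^d$ be a lattice, $b=b(\L)$, $a\in\R$, $0<\varrho\le\frac14$, and let $X\in\A_\L$ be positive. For either sign, $\pm\bar S_\L\le a+X$ implies
\[
\pm\bar S_\L\le a+14\,b\varrho+2\,b\,d^d\varrho^{-2d}\,\tau(X).
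\]
\end{lemma}

\begin{proof}
Let $f$ be a unit vector and $B=B(\L)$. The $\ell^2(\L)$-valued function
\[
F(z)=e^{\frac\pi2|z|^2}\big(\langle\rho(\l)g_z,f\rangle\big)_{\l\in\L}
\]
is holomorphic, and $\langle\alpha_z(S_\L)f,f\rangle=e^{-\pi|z|^2}\norm{F(z)}^2$. Thus $\norm{F(0)}\le\sqrt B$, and $\norm{F}\le5\sqrt B$ on the unit ball. The Schwarz lemma gives $\norm{F(z)-F(0)}\le6\sqrt B|z|$. For $|z|\le\frac14$ the square roots of $\langle\alpha_z(S_\L)f,f\rangle$ and $\langle S_\L f,f\rangle$ therefore differ by at most $7\sqrt B|z|$, and the numbers themselves by at most $14B|z|$.

By \eqref{eq_sums} the ball $|z|\le\varrho$ covers each point of $\CC^d/\L$ at most $2B$ times, and its volume is at least $\varrho^{2d}d^{-d}$. By \eqref{eq_trace} it contains a point $z$ with $\langle\alpha_z(X)f,f\rangle\le2b\,d^d\varrho^{-2d}\tau(X)$. Now apply $\alpha_z$ to the hypothesis and evaluate at $f$.
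\end{proof}

\section{Sheared Lattices and Small Projections}\label{sec_shear}

Let $L_j\subset\CC^{d_j}$, $1\le j\le r$, be lattices. We call a real-linear map of $\CC^{d_1}\times\dots\times\CC^{d_r}$ a shear if it is block upper triangular with identities on the diagonal. The orbit of $L_1\times\dots\times L_r$ under the shears is compact and carries a unique invariant probability measure. We denote a random lattice with this law by $[L_1,\dots,L_r]$. Its density is the product of the densities. If the $L_j$ are random themselves, the shear is chosen conditionally on them.

The bracket is associative in law, because a lattice sheared in several stages still has a law which is invariant under all shears. Passing to the adjoint exchanges upper and lower triangular maps. So, after a permutation of the coordinates, which affects none of our quantities,
\begin{equation}\label{eq_adjoint}
[L_1,\dots,L_r]^\circ\quad\text{has the law of}\quad[L_r^\circ,\dots,L_1^\circ].
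\end{equation}

For two lattices $\L\subset\CC^n$ and $L\subset\CC^m$ we have
\[
[\L,L]=\{(\l+V\nu,\nu)\mid\l\in\L,\ \nu\in L\},
\]
where the real-linear map $V$ sends a basis of $L$ to independent, uniformly distributed points of $\CC^n/\L$. If $\nu\in L$ is not in the span of $\nu_1,\dots,\nu_j\in L$, then, modulo $\L$, the point $V\nu$ is uniform and independent of $V\nu_1,\dots,V\nu_j$.

Let $\varphi\in L^2(\R^m)$ be such that the vectors $\varphi_\nu=\rho(\nu)\varphi$, $\nu\in L$, form a Bessel sequence. We define a positive linear map $\Phi_\varphi:\A_\L\to\A_{[\L,L]}$ by
\[
\Phi_\varphi(Y)=\sum_{\nu\in L}\alpha_{V\nu}(Y)\otimes\langle\,\cdot\,,\varphi_\nu\rangle\varphi_\nu .
\]
Since $\Phi_g(S_\L)=S_{[\L,L]}$ and $\Phi_g(I)=I\otimes S_L$, every shear satisfies
\begin{equation}\label{eq_product}
A(\L)A(L)\le A([\L,L])\le B([\L,L])\le B(\L)B(L).
\end{equation}
The point of this section is that $\Phi_g$ multiplies the identity by roughly $\delta(L)$, but hardly enlarges a projection of small trace. For this we need control over the short vectors of $L$.

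\begin{definition}[Spread lattice]
A lattice $L\subset\CC^m$ is \emph{$s$-spread} if the subgroup generated by $\{\nu\in L\mid|\nu|^2<s\}$ has upper frame bound at most $2$. For $s=m/100$ we just say that $L$ is \emph{spread}, and we denote this subgroup by $L_0$.
\end{definition}

\begin{lemma}\label{lemma_short}
Let $\L\subset\CC^n$ and $\delta(\L)B(L)\le e^{n/2}$. With probability at least $1-e^{-n/2}$, all vectors of $[\L,L]$ outside $\L\times\{0\}$ have squared length at least $n/25$. If $\L$ is Haar random, the same holds for all non-zero vectors.
\end{lemma}

\begin{proof}
By \eqref{eq_sums}, and \eqref{eq_Siegel} in the second case, the sum of $e^{-10\pi|z|^2}$ over the vectors in question has mean at most $\delta(\L)10^{-n}B(L)$. Use Markov's inequality and $e^{1+2\pi/5}<10$.
\end{proof}

\begin{lemma}\label{lemma_amplify}
Let $\L\subset\CC^n$ and $L\subset\CC^m$ be lattices and let $P\in\A_\L$ be a projection.
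\begin{enumerate}
\item[(a)] If $A(L)>0$ and $\varphi=S_L^{-1/2}g$, then for all $\eta>0$
\[
\E\,\tau\big(\Phi_\varphi(P)>\delta(L)^{-1}+\eta\big)\le\eta^{-2}\tau(P)^2 .
\]
\item[(b)] Let $D\ge1$, $m\ge10^4D^2$, $t\ge10^8D^4m$ and $\tau(P)\le e^{-t}$. Let $L$ be spread with $B(L)\le8^m$, and assume that
\begin{equation}\label{eq_decay}
|\langle\varphi,\varphi_\nu\rangle|\le e^De^{-\frac{\pi}{2D}|\nu|^2},\qquad\nu\in L .
\end{equation}
If $\beta$ is a Bessel bound of $\{\varphi_\nu\}_{\nu\in L_0}$, then
\[
\E\,\tau\big(\Phi_\varphi(P)>\beta+e^{-D}\big)\le\exp\big(-10^{-7}D^{-4}mt\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\delta(L)$ and $P_\nu=\alpha_{V\nu}(P)$. Let $\mathcal N$ be the von Neumann algebra of bounded operators on $\ell^2(L;L^2(\R^n))$ whose entries lie in $\A_\L$ and satisfy
\[
X_{\nu+\mu,\nu'+\mu}=e^{\pi i\sigma(\mu,\nu-\nu')}\alpha_{V\mu}(X_{\nu,\nu'}).
\]
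The normal state $\tilde\tau(X)=\tau(X_{0,0})$ is a trace, since $\tau(X_{\nu,0}^*X_{\nu,0})=\tau(X_{0,-\nu}X_{0,-\nu}^*)$. The operator $T(f_\nu)_\nu=\sum_\nu P_\nu f_\nu\otimes\varphi_\nu$ satisfies
\[
TT^*=\Phi_\varphi(P),\qquad(T^*T)_{\nu,\nu'}=\langle\varphi_{\nu'},\varphi_\nu\rangle P_\nu P_{\nu'},\qquad T^*T\in\mathcal N .
\]
Let $Jf=f\otimes\varphi$ and $X\in\A_{[\L,L]}$. Unfolding the sum over $\nu$ in $\tau(X\Phi_\varphi(P))$ gives an integral over $\Omega\times\CC^m$. Carrying out the integration over $\CC^m$, we find $\tau(X\Phi_\varphi(P))=q\,\tau(J^*XJP)$. Hence $\tau((TT^*)^j)=q\,\tilde\tau((T^*T)^j)$ for all $j\ge1$, and on $(0,\infty)$ the two spectral measures agree up to the factor $q$.

Let $L'=\{0\}$ and $\beta=\norm{\varphi}^2$ in case (a), and let $L'=L_0$ in case (b). Write $T^*T=\Delta+O$, where $\Delta$ keeps the entries with $\nu-\nu'\in L'$. Then $\Delta$ is a compression of a direct sum of Gram matrices of cosets of $L'$, tensored with the identity, so $\Delta\le\beta$. By \eqref{eq_comparison} we get, for every even $k\ge2$,
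\begin{equation}\label{eq_offdiagonal}
\tau\big(\Phi_\varphi(P)>\beta+\eta\big)\le q\,\tilde\tau(O>\eta)\le q\,\eta^{-k}\,\tilde\tau(O^k).
\end{equation}

(a) Here $\{\varphi_\nu\}$ is a Parseval frame, so $\sum_\nu|\langle\varphi,\varphi_\nu\rangle|^2=\norm\varphi^2=1/q$ by \eqref{eq_trace}. We have $\tilde\tau(O^2)=\sum_{\nu\ne0}|\langle\varphi,\varphi_\nu\rangle|^2\tau(P_0P_\nu)$, and $\E\,\tau(P_0P_\nu)=\tau(P)^2$ for $\nu\neq0$, again by \eqref{eq_trace}. This proves (a).

(b) Let $\eta=e^{-D}$ and $c(\nu)=e^{2D}e^{-\frac\pi{2D}|\nu|^2}$. For steps $\mu_1,\dots,\mu_k\in L\setminus L_0$ put $\nu_j=\mu_1+\dots+\mu_j$ and $Y_j=P_0P_{\nu_1}\cdots P_{\nu_j}$. We always have
\[
\tau(Y_j^*Y_j)=\tau(Y_{j-1}^*Y_{j-1}P_{\nu_j})\le\tau(Y_{j-1}^*Y_{j-1}).
\]
If $\mu_j$ is not in the span of the earlier steps, then $V\nu_j$ is uniform and independent of $Y_{j-1}$, and by \eqref{eq_trace} the mean gains the factor $\tau(P)$. The Cauchy--Schwarz inequality now gives
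\begin{equation}\label{eq_paths}
\eta^{-k}\,\E\,\tilde\tau(O^k)\le\sum_{\mu_1,\dots,\mu_k\in L\setminus L_0}c(\mu_1)\cdots c(\mu_k)\,e^{-\frac t2\operatorname{rank}(\mu_1,\dots,\mu_k)} .
\end{equation}
By \eqref{eq_sums}, $\ell=\sum_{\nu\in L}c(\nu)\le e^{2D}(2D)^mB(L)\le e^{4Dm}$.

Put $s=\lceil m/(200D^2)\rceil\le m/(100D^2)$. Let $E$ be a subspace of dimension at most $s$ and let $\vartheta=\sum_{\nu\in L\cap E}e^{-\pi|\nu|^2}$. Since $L$ is spread, \eqref{eq_sums} gives $\vartheta\le2+e^{-3\pi m/400}2^s\vartheta$, so $\vartheta\le4$. Using \eqref{eq_sums} once more, together with $m\ge10^4D^2$, we obtain
\[
\sum_{\nu\in(L\setminus L_0)\cap E}c(\nu)\le e^{2D}e^{-\frac{\pi m}{400D}}(4D)^{s/2}\vartheta\le4e^{3D}e^{-\frac{(\pi-2)m}{400D}}\le\frac12\,e^{-\frac m{500D}} .
\]
We sort the terms of \eqref{eq_paths} of rank less than $s$ by the set of positions at which the rank increases. They contribute at most
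\[
2^k\ell^s\Big(\frac12e^{-\frac m{500D}}\Big)^{k-s}\le\exp\Big(\frac{m^2}{20}-\frac{mk}{500D}\Big).
\]
The other terms contribute at most $\ell^ke^{-st/2}\le\exp\big(4Dmk-\frac{mt}{400D^2}\big)$. Choose an even $k$ between $t/(4000D^3)$ and $t/(3200D^3)$. Then each of the two contributions is at most $\exp(m^2/20-5\cdot10^{-7}D^{-4}mt)$. As $2q\le2\cdot8^m\le e^{m^2}$ and $m^2\le10^{-8}D^{-4}mt$, the claim follows from \eqref{eq_offdiagonal}.
\end{proof}

\begin{proposition}\label{prop_step}
Let $\L\subset\CC^n$ satisfy $\tau(|\bar S_\L-1|>r)\le e^{-t}$. Let $L\subset\CC^m$ be spread, of density $q\le4^m$, with $\eps(L)\le1$. Put $d=n+m$, let $R\ge\max\{d,b(\L)\}$, and assume that
\[
m\ge10^4,\qquad t\ge10^8m,\qquad mt\ge10^8d\log R .
\]
Then, with probability at least $1-1/R$,
\[
\eps([\L,L])\le\eps(L)+2r+\frac{3\,b(\L)}q+\frac1R .
\]
\end{proposition}

\begin{proof}
Let $b=b(\L)\ge1$, let $P$ be the spectral projection for $|\bar S_\L-1|>r$, and let $P'$ be the one for $\Phi_g(P)>3$. Then $\pm(\bar S_\L-1)\le r+bP$ and $\Phi_g(P)\le3+2qP'$. Applying $\Phi_g/q$ gives
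\[
\pm(\bar S_{[\L,L]}-1)\le\eps(L)+2r+\frac{3b}q+2bP' .
\]
By Lemma \ref{lemma_amplify}(b) with $D=1$ and $\beta=2$, we have $\tau(P')\le R^{1-10d}$ with probability at least $1-1/R$. Since $b([\L,L])\le2R$, Lemma \ref{lemma_net} with $\varrho=R^{-3}$ replaces $2bP'$ by $28R^{-2}+8R^{3-3d}\le1/R$.
\end{proof}

\section{Random Theta Functions}\label{sec_theta}

To apply Proposition \ref{prop_step}, we need to locate most of the spectrum. Throughout this section, $\Gamma\subset\CC^n$, $n\ge6$, is Haar random of density $\delta_0\ge1$, and $L\subset\CC^m$ and $M\subset\CC^{m'}$ are fixed lattices of density at least $1$ with $\eps(L),\eps(M)\le\theta\le1$. Either of them may be absent, in which case it has dimension $0$, density $1$ and $\eps=0$. We put
\[
\L=[M^\circ,\Gamma,L],\qquad\delta=\delta(\L)=\frac{\delta_0\,\delta(L)}{\delta(M)},\qquad H=32\,n\,2^{m+m'}\delta_0\,\delta(L).
\]

\begin{proposition}\label{prop_moments}
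There is a probability measure $\mu$ on the interval
\[
\mathcal I=\big[(1-\theta)^2(\sqrt\delta-1)_+^2,\ (1+\theta)^2(\sqrt\delta+1)^2\big]
\]
such that
\[
\Big|\E\,\tau(S_\L^k)-\int x^k\,d\mu(x)\Big|\le2^{-n}H^k,\qquad0\le k\le n/3 .
\]
If $L$ and $M$ are absent, $\mu$ is the Marchenko--Pastur (free Poisson) law of rate $\delta$.
\end{proposition}

In particular, the mean spectral measure of the frame operator of a Haar random lattice of fixed density tends to the Marchenko--Pastur law as $n\to\infty$.

For the proof we write the moments as theta functions. Fix $k\ge1$, read indices modulo $k$, and let $\gamma$ be the cycle $j\mapsto j+1$. On $Z=\Z^k/\Z\one$, where $\one=(1,\dots,1)$, consider the bilinear form
\[
\Eu(x,y)=\sum_jx_j(y_j-y_{j+1}).
\]
We identify $Z$ with $\Z^{k-1}$ by setting $x_k=0$. The matrix of the form, also denoted by $\Eu$, is then triangular with determinant $1$, and $\Eu(x,x)=\frac12\sum_j(x_j-x_{j+1})^2$ is positive definite. By \eqref{eq_kernel}, in any dimension,
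\[
F(z_1,\dots,z_k)=\prod_j\langle g_{z_{j+1}},g_{z_j}\rangle=\exp\Big(-\pi\sum_j\bar z_j\cdot(z_j-z_{j+1})\Big),
\]
and $F$ is invariant under a common translation of the $z_j$. For a primitive subgroup $W\subset Z$, i.e., one with torsion-free quotient, we define
\[
\Theta_L(W)=\sum_{z\in W\otimes L}F(z),\quad h(W)=\det(\Eu|_W),\quad W^\perp=\{y\in Z\mid\Eu(W,y)=0\}.
\]
The number $h(W)$ is a positive integer, with $h(\{0\})=1$. By \eqref{eq_trace} and \eqref{eq_sums},
\begin{equation}\label{eq_theta}
\tau(S_L^k)=\delta(L)\,\Theta_L(Z),\qquad|\Theta_L(W)|\le\big(2^mB(L)\big)^{k-1}.
\end{equation}

Let $\#u$ be the number of cycles of a permutation $u$ of $\{1,\dots,k\}$, and let $W_u\subset Z$ consist of the vectors which are constant on these cycles. Let $\mathcal P_k$ be the set of $u$ with $\#u+\#(u^{-1}\gamma)=k+1$. These permutations correspond to non-crossing partitions \cite{Bia97}. The orthogonal map in the next proof is the one attached to a subspace by Brady \& Watt \cite{BraWat02}.

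\begin{lemma}\label{lemma_count}
At most $2^kk!\,h^{2k}$ primitive subgroups $W$ have $h(W)=h$. The map $u\mapsto W_u$ is a bijection from $\mathcal P_k$ onto the set of those with $h(W)=1$. For $u\in\mathcal P_k$,
\begin{equation}\label{eq_factor}
\Theta_L(W_u)=\prod_{C\text{ cycle of }u^{-1}\gamma}\frac{\tau(S_L^{|C|})}{\delta(L)},\qquad\Theta_M(W_u^\perp)=\prod_{C\text{ cycle of }u}\frac{\tau(S_M^{|C|})}{\delta(M)} .
\end{equation}
\end{lemma}

\begin{proof}
The map $y\mapsto\Eu(\cdot,y)$ from $Z$ to $\operatorname{Hom}(W,\Z)$ is onto and has kernel $W^\perp$. The image of $W$ has index $h=h(W)$, so $W\oplus W^\perp$ has index $h$ in $Z$. Let $W_1,W_2\subset\Z^k$ be the preimages of $W,W^\perp$, and define $Q$ on $\R^k$ by
\[
Q(x+y)=x+y\circ\gamma,\qquad x\in\R W_1,\ y\in\R W_2 .
\]
This is well defined, as the two spans meet in $\R\one$. It is orthogonal, as $x\cdot(y\circ\gamma)=x\cdot y$. Its fixed space is $\R W_1$, so $Q$ determines $W$. The lattice $W_1+W_2$ has index $h$ both in $\Z^k$ and in $Q^{-1}\Z^k$. A lattice of rank $k$ has at most $h^k$ sublattices and at most $h^k$ superlattices of index $h$, as one sees by removing one prime factor at a time. Finally, $Q^{-1}\Z^k$ leaves $2^kk!$ possibilities for $Q$. This proves the count.

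If $h=1$, then $Q$ is an integral orthogonal matrix fixing $\one$, so $Qx=x\circ u$ for a permutation $u$, and $W=W_u$. Moreover $\R W_2=\{y\mid Qy=y\circ\gamma\}$, so $W^\perp=W_{\gamma u^{-1}}$. Counting ranks gives $u\in\mathcal P_k$.

Conversely, let $u\in\mathcal P_k$ and $v=u^{-1}\gamma$. Consider the bipartite graph whose vertices are the cycles of $u$ and of $v$, with an edge for each $j$ joining the two cycles through $j$. It is connected, because $uv=\gamma$. It has $k+1$ vertices and $k$ edges, so it is a tree. Therefore restriction is an isomorphism from $W_u$ onto $\bigoplus_C\Z^C/\Z\one$, where $C$ runs over the cycles of $v$. For $x\in W_u$ we have $x\circ\gamma=x\circ v$, so this isomorphism turns $\Eu|_{W_u}$ into the direct sum of the forms $\Eu$ of these cycles. This gives $h(W_u)=1$ and, with \eqref{eq_theta}, the first formula in \eqref{eq_factor}.

Let $u'=\gamma u^{-1}$. For $y\in W_{u'}$ we have $y\circ\gamma=y\circ u$, and hence $y\in W_u^\perp$. By ranks, $W_u^\perp=W_{u'}$. So the map $Q$ belonging to $W_u$ is $x\mapsto x\circ u$, which shows injectivity. Since $u'\in\mathcal P_k$ and $u'^{-1}\gamma=u$, the second formula follows from the first.
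\end{proof}

\begin{lemma}\label{lemma_mean}
For $1\le k\le n/3$, with the sum running over all primitive subgroups,
\begin{equation}\label{eq_mean}
\E\,\tau(S_\L^k)=\delta\sum_W\frac{\delta_0^{\operatorname{rank}W}}{h(W)^n}\;\Theta_L(W)\;\frac{\overline{\Theta_M(W^\perp)}}{\delta(M)^{k-1}} .
\end{equation}
\end{lemma}

\begin{proof}
We write $\L=[M^\circ,\L_1]$ with $\L_1=[\Gamma,L]$ and compute $\E\,\Theta_\L(Z)$. The function $F$ factors over the three blocks of coordinates. Fix a basis $w_1,\dots,w_p$ of each primitive $W$. Every element of $Z\otimes\L_1$ equals $\sum_jw_j\otimes z_j$ for a unique $W$ and unique linearly independent $z_1,\dots,z_p\in\L_1$.

For such an element, the first block contributes the sum of $F(x+\sum_jw_j\otimes Vz_j)$ over $x\in Z\otimes M^\circ$. The points $Vz_j$ are independent and uniform modulo $M^\circ$. By Poisson summation, the mean of this sum is $\delta(M)^{1-k}\sum_\xi\widehat F(\xi)$, where $\xi$ runs over the elements of $(iM)^{k-1}$ with $w_j^T\xi=0$ for all $j$. Here $\widehat F(\xi)=\exp(-\pi\bar\xi^T\Eu^{-1}\xi)$. These $\xi$ are exactly the vectors $i\Eu y$ with $y\in W^\perp\otimes M$, and $\widehat F(i\Eu y)=\overline{F(y)}$. This gives the last factor in \eqref{eq_mean}.

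Next fix $y_1,\dots,y_p\in L$. We claim that for integrable $f$
\[
\E\sum f(x_1,\dots,x_p)=\delta_0^p\int f ,
\]
where the sum runs over all $x_j\in\CC^n$ such that the $(x_j,y_j)$ are linearly independent elements of $\L_1$. After a substitution in $GL(p,\Z)$, we may assume that $y_1,\dots,y_a$ are linearly independent and that the other $y_j$ vanish. The condition then says that $x_j\in\Gamma+Vy_j$ for $j\le a$, where $V$ is now the shear of $\L_1$, and that $x_{a+1},\dots,x_p\in\Gamma$ are linearly independent. The claim follows by averaging over $V$ and then applying \eqref{eq_Siegel}. We use it for $f(x)=F(\sum_jw_j\otimes x_j)$, a Gaussian with integral $h(W)^{-n}$. Summation over $y_1,\dots,y_p$ produces $\Theta_L(W)$.

It remains to justify the interchanges. If $F$ is replaced by $|F|$, the sums over the two outer blocks are uniformly bounded, and $h(W)$ is replaced by the determinant of the symmetric part of $\Eu|_W$. By Hadamard's inequality this determinant is at least $c_kh(W)$ with $c_k>0$. Since $n\ge2k+2$, Lemma \ref{lemma_count} gives absolute convergence.
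\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_moments}]
By \eqref{eq_theta} and Lemma \ref{lemma_count}, the terms of \eqref{eq_mean} with $h(W)\ge2$ contribute at most
\[
\delta\big(4\cdot2^{m+m'}\delta_0\,\delta(L)\big)^{k-1}\,2^kk!\sum_{h\ge2}h^{2k-n}\le2^{-n}H^k ,
\]
because the last sum is at most $3\cdot2^{2k-n}$. By \eqref{eq_factor}, the terms with $h(W)=1$ add up to
\begin{equation}\label{eq_main_term}
\sum_{u\in\mathcal P_k}\delta^{\#u}\prod_{C\text{ cycle of }u}\tau(\bar S_M^{|C|})\prod_{C\text{ cycle of }u^{-1}\gamma}\tau(\bar S_L^{|C|}).
\end{equation}
These are the limiting moments of a Wishart matrix. Indeed, let $Y$ be an $N\times\lfloor\delta N\rfloor$ matrix of independent standard complex Gaussians. Let $D_L$ and $D_M$ be diagonal matrices with entries in $[1-\theta,1+\theta]$ whose eigenvalue distributions tend to the spectral measures of $\bar S_L$ and $\bar S_M$. Wick's formula gives
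\[
\E\operatorname{Tr}\big((D_LYD_MY^*)^k\big)=\sum_{u}\ \prod_{C\text{ cycle of }u}\operatorname{Tr}D_M^{|C|}\prod_{C\text{ cycle of }u^{-1}\gamma}\operatorname{Tr}D_L^{|C|},
\]
where $u$ runs over all permutations, and always $\#u+\#(u^{-1}\gamma)\le k+1$ (see \cite{MinSpe17}). Hence the mean eigenvalue distribution of $N^{-1}D_L^{1/2}YD_MY^*D_L^{1/2}$ tends to a measure $\mu$ with the moments \eqref{eq_main_term}. Each eigenvalue of this matrix lies between $(1-\theta)^2$ and $(1+\theta)^2$ times the corresponding eigenvalue of $N^{-1}YY^*$. The limit law of the latter is the Marchenko--Pastur law \cite{MarPas67}, which is carried by $[(\sqrt\delta-1)_+^2,(\sqrt\delta+1)^2]$. So $\mu$ is carried by $\mathcal I$.
\end{proof}

\begin{corollary}\label{cor_tail}
\begin{enumerate}
\item[(a)] Let $k$ be the largest even integer with $(2H)^k\le2^n$. If $0\le z\le H$, $r\ge1$ and $\mathcal I\subset[z-r,z+r]$, then for all $y\ge1$
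\[
\E\,\tau\big(|S_\L-z|>yr\big)\le2y^{-k}.
\]
One may always take $z=\delta$ and $r=3\theta\delta+8\sqrt\delta+4$.
\item[(b)] We have $b(\Gamma)\le n^6$ with probability tending to $1$ as $n\to\infty$, uniformly in $\delta_0\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), note that $k\le n/3$ and $\E\,\tau((S_\L-z)^k)\le r^k+2^{-n}(H+z)^k\le2r^k$.

For (b), let $k=\lfloor n/3\rfloor$ and $X=n^5(\bar S_\Gamma/n^5)^k$, so that $\bar S_\Gamma\le n^5+X$. Proposition \ref{prop_moments} gives $\E\,\tau(X)\le n^5(36n^{-4})^k$. Thus $2n^n56^{2n}\tau(X)\le\frac14$ with probability tending to $1$. In that case Lemma \ref{lemma_net} with $\varrho=1/56$ yields $b(\Gamma)\le n^5+b(\Gamma)/2$.
\end{proof}

\section{Almost Tight Frames}\label{sec_tight}

In this section, ``large'' means larger than an absolute constant. ``With high probability'' means with probability tending to $1$ as the dimension grows, uniformly in all other parameters. We first treat densities which are at least polynomial in $d$.

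\begin{lemma}\label{lemma_polynomial}
There are absolute constants $0<c_0<1$ and $C_0,\kappa_0\ge1$ such that for large $d$ and $d^{C_0}\le\delta\le e^{c_0d}$ there is a spread lattice $\L\subset\CC^d$ of density $\delta$ with $\eps(\L)\le\delta^{-1/\kappa_0}$.
\end{lemma}

\begin{proof}
Put $m=\lfloor\frac14\log_2\delta\rfloor$, $n=d-m$, $t=d/20$ and $R=\exp(10^{-8}m/20)$. We choose $c_0$ so small that $t\ge10^8m$, and $C_0$ so large that $R\ge d^6$.

For a Haar random lattice $L\subset\CC^m$ of density $4^m$, \eqref{eq_Siegel} and \eqref{eq_duality} give $\E\,\eps(L)\le2^{-m}$. The mean number of non-zero vectors of squared length less than $m/100$ is $(4\pi m/100)^m/m!\le0.35^m$. So we can fix a spread $L$ of this density with $\eps(L)\le2^{1-m}$.

Let $\Gamma\subset\CC^n$ be Haar random of density $\delta_0=4^{-m}\delta\in[4^m,16\cdot4^m]$. We apply Corollary \ref{cor_tail} to $\Gamma$ alone. Then $2H\le8^m$ and $k\ge d/(4m)$. With $y=2^{m/2}$ we find that, with high probability,
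\[
\tau\big(|\bar S_\Gamma-1|>12\cdot2^{-m/2}\big)\le e^{-t},\qquad b(\Gamma)\le R .
\]
By Proposition \ref{prop_step} and Lemma \ref{lemma_short}, with high probability $\L=[\Gamma,L]$ is spread and
\[
\eps(\L)\le2^{1-m}+24\cdot2^{-m/2}+3R\,4^{-m}+R^{-1}\le2R^{-1}.
\]
This is at most $\delta^{-1/\kappa_0}$ for a suitable absolute constant $\kappa_0$.
\end{proof}

For $\kappa\ge1$, let $\mathsf H(d,\kappa)$ be the following statement.
\begin{quote}
For every $\delta\le e^{c_0d}$ with $8^\kappa\delta^{-1/\kappa}\le1$ there is a spread lattice $\L\subset\CC^d$ of density $\delta$ with $\eps(\L)\le8^\kappa\delta^{-1/\kappa}$.
\end{quote}
It becomes weaker as $\kappa$ increases. We will prove it by induction on $d$, using the functions
\[
\psi(d)=\exp\big((\log\log d)^3\big),\qquad m(d)=\lceil\psi(d)^2\rceil .
\]
The next lemma is the core of the induction. Shearing and passing to the adjoint in turn, we repeatedly replace our estimate for the upper frame bound by roughly its square root.

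\begin{lemma}\label{lemma_core}
Let $n$ be large and assume $\mathsf H(m,\kappa)$ for all $m\le\psi(n)$. Let $1\le p,q\le n^{2C_0}$ and $x=8^\kappa q^{-1/\kappa}\le2^{-9}$. Then there is an $\frac n{50}$-spread lattice $\L\subset\CC^n$ of density $p$ with
\begin{equation}\label{eq_core}
b(\L)\le51q,\qquad\tau\big(|\bar S_\L-1|>36x+24p^{-1/2}\big)\le e^{-n/\psi(n)} .
\end{equation}
If $1+1/\log n\le p\le2$, we can also achieve
\begin{equation}\label{eq_core_low}
\tau\big(S_\L<\tfrac1{12}(p-1)^2\big)\le e^{-n/\psi(n)} .
\end{equation}
\end{lemma}

\begin{proof}
Note that $q\ge8^4$. Let $J\ge0$ be minimal with $q^{2^J}\ge n^6$, and put $q_j=q^{2^{J-j}}$ for $0\le j\le J$. Then $J=O(\log\log n)$ and $q_0=n^{O(1)}$. Consider the $N=3J+2$ densities
\[
q_0;\quad q_1,q_1,q_1;\quad\dots;\quad q_J,q_J,q_J;\quad pq .
\]
Their product is $n^{O(1)}$. Put $m_i=\lceil\log n\rceil^{2i+1}$ for $0\le i\le N$, so that $m_N\le\psi(n)^{1/2}$. For $1\le i\le N$, the hypothesis provides a spread lattice $L_i\subset\CC^{m_i}$ with the $i$-th density of the list. Those of density $q_j$ have $\eps(L_i)\le x^{2^{J-j}}$, and $\eps(L_N)\le x$. Hence $\sum_i\eps(L_i)\le5x$. By \eqref{eq_product}, every sheared product of distinct $L_i$ has $\eps\le\theta=6x$.

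We start from a Haar random lattice $\Gamma$ of density $1$ in dimension $n-m_1-\dots-m_N\ge n/2$. In step $i$ we replace the current lattice $\L'$ by $\L''=[\L',L_i]$. At each semicolon of the list we replace the current lattice by its adjoint. Since $\Gamma^\circ$ is again Haar random, associativity and \eqref{eq_adjoint} show that the current lattice always has the law of $[M^\circ,\Gamma,L]$. Here $M$ and $L$ are sheared products of the $L_i$ used so far, independent of $\Gamma$. Conditionally on $M$ and $L$ we may therefore apply Corollary \ref{cor_tail}.

Before step $i$ we have $\log H=O(m_{i-1})$, and the density $\delta'$ of $\L'$ is at most $1$. Corollary \ref{cor_tail}(a) with $y=2$ shows that, with probability at least $1-1/n$,
\[
\tau\big(|\bar S_{\L'}-1|>36x+24/\delta'\big)\le e^{-t},\qquad t=cn/m_{i-1},
\]
where $c>0$ is absolute. We have $t\ge10^8m_i$ and $m_it\ge cn\log^2n$. So, as long as $b(\L')\le R=700q_0^2$, Proposition \ref{prop_step} applies. With conditional probability at least $1-1/n$ it gives $b(\L'')\le50/\delta'+3b(\L')/\delta(L_i)$, that is,
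\begin{equation}\label{eq_recursion}
B(\L'')\le50\,\delta(L_i)+3B(\L').
\end{equation}

With high probability $B(\Gamma)\le n^6\le q_0$. After the first step we then have density $q_0$ and $b\le53$. Suppose that we have reached density $q_{j-1}=q_j^2$ with $b\le700$. By \eqref{eq_duality} the adjoint has density $q_j^{-2}$ and $B\le700$. The next three steps lead to density $q_j$ and, by \eqref{eq_recursion}, to
\[
B\le650\,q_j+27\cdot700\le700\,q_j .
\]
So again $b\le700$. After the last semicolon we have density $1/q$ and $B\le700$. The last step produces a lattice $\L$ of density $p$ with $B(\L)\le50pq+2100\le51pq$. Before each step we had $B(\L')\le700q_0$ and $\delta'\ge1/q_0$, so the condition $b(\L')\le R$ was met. As $N=O(\log\log n)$, we obtain $b(\L)\le51q$ with high probability.

The other properties hold with high probability as well, because $\L$ has the law of $[M^\circ,\Gamma,L]$. By Lemma \ref{lemma_short}, applied to $[\Gamma,L]$, all vectors outside $M^\circ\times\{0\}$ have squared length at least $n/50$, and $B(M^\circ)=b(M)\le2$. In Corollary \ref{cor_tail}(a) we now have $k\ge cn/\psi(n)^{1/2}$, and $y=2$ gives the second estimate in \eqref{eq_core}. For \eqref{eq_core_low} put $a=(p-1)^2/12$. Then $\mathcal I\subset[2a,6]$, and we take $z=6$, $r=6-2a$ and $y=(6-a)/r\ge e^{a/6}$.
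\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}(a)]
Let $d$ be large and $\kappa\ge\kappa_0$, and assume $\mathsf H(m,\kappa)$ for all $m\le m(d)$. We claim that $\mathsf H(d,\kappa+3)$ holds. By Lemma \ref{lemma_polynomial} we may assume $\delta<d^{C_0}$. Put
\[
y=\delta^{-1/(\kappa+3)},\qquad x=8^\kappa y\le2^{-9},\qquad m=m(d),\qquad n=d-m .
\]
Take $\L\subset\CC^n$ from Lemma \ref{lemma_core} with $p=y^{-2}$ and $q=y^{-\kappa}$. Take a spread lattice $L\subset\CC^m$ of density $q/y$ with $\eps(L)\le x$. Then $[\L,L]$ has density $\delta$, and by Lemma \ref{lemma_short} it is spread with high probability. Proposition \ref{prop_step} applies with $t=n/\psi(n)$ and $R=d^{C_0+1}$. With high probability it gives
\[
\eps([\L,L])\le x+2(36x+24y)+153y+y\le512x=8^{\kappa+3}\delta^{-1/(\kappa+3)},
\]
which proves the claim.

Fix $d_0$ such that for $d\ge d_0$ the claim holds, $m(d)<d$ and $m(m(d))\le\log d$. This $d_0$ does not depend on $\kappa$. Let $j(d)$ be the number of iterations of $m(\cdot)$ needed to get from $d$ to a value below $d_0$. The function $j$ is non-decreasing and $j(d)\le2\log^*d$. Choose $\kappa_1\ge\kappa_0$ with $8^{\kappa_1^2}>e^{c_0d_0}$. Then $\mathsf H(d,\kappa_1)$ is void for $d<d_0$. By induction, $\mathsf H(d,\kappa_1+3j(d))$ holds for all $d$. In particular,
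\begin{equation}\label{eq_H}
\mathsf H(m,\kappa)\ \text{ holds for all }m\le d,\text{ where }\kappa=\kappa_1+6\log^*d .
\end{equation}

Let $K\ge3\kappa/c_0$ and $\delta\ge(2^K/\eps)^K$. If $\delta\ge4^d$, then \eqref{eq_Siegel} and \eqref{eq_duality} provide a lattice with $\eps(\L)\le2^d/\delta\le\delta^{-1/2}\le\eps$. Otherwise $\delta_1=\delta^{c_0/3}\le e^{c_0d}$ and $8^\kappa\delta_1^{-1/\kappa}\le2^K\delta^{-1/K}\le\eps$. We take a lattice of density $\delta_1$ from \eqref{eq_H} and contract it to density $\delta$.
\end{proof}

\section{A Result for Every Redundancy}\label{sec_red}

Lemma \ref{lemma_core} provides a good upper frame bound also at densities close to $1$. It remains to remove the small part of the spectrum near $0$ without raising the density much. The Gaussian in $\Phi_g$ is too lossy for this purpose, so we replace it by a nearly tight window.

\begin{lemma}\label{lemma_erasure}
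Let $A(L)>0$, let $U$ be a positive function of $S_L$ with $I\le US_LU\le2I$, and put $\varphi=Ug$. Let $a,\eta>0$ and let $P$ be the spectral projection for $S_\L<a$. Then, for every shear,
\[
\tau\big(S_{[\L,L]}<\tfrac12a\eta A(L)\big)\le\tau\big(\Phi_\varphi(P)>1-\eta\big).
\]
\end{lemma}

\begin{proof}
We write $U$ also for $I\otimes U$, an invertible element of $\A_{[\L,L]}$. From $S_\L\ge a(I-P)$ we get $US_{[\L,L]}U=\Phi_\varphi(S_\L)\ge a(I-\Phi_\varphi(P))$. Let $P'$ be the spectral projection for $\Phi_\varphi(P)\le1-\eta$. For $f$ in its range,
\[
\langle S_{[\L,L]}Uf,Uf\rangle\ge a\eta\norm f^2\ge\tfrac12a\eta A(L)\norm{Uf}^2 .
\]
By the polar decomposition of $UP'$, the projection onto $U\operatorname{ran}P'$ has the same trace as $P'$. Now use \eqref{eq_comparison}.
\end{proof}

\begin{definition}[Robust lattice]
A lattice $L$ is \emph{$\chi$-robust} if it is spread and $S_L-S_{L_0}\ge B(L)/\chi$. In particular, $B(L)/A(L)\le\chi$.
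\end{definition}

\begin{lemma}\label{lemma_window}
Let $L$ be $\chi$-robust and $D=\lceil3\chi^2\rceil$. There is an operator $U$ as in Lemma \ref{lemma_erasure} such that $\varphi=Ug$ satisfies \eqref{eq_decay}, and $\{\varphi_\nu\}_{\nu\in L_0}$ has a Bessel bound $\beta$ with $\beta+e^{-D}\le1-\frac1{4\chi}$.
\end{lemma}

\begin{proof}
With $B=B(L)$, define $U$ by
\[
U^2S_L=\Big(1+\frac1{2\chi}\Big)\big(I-(I-S_L/B)^D\big).
\]
As $(1-1/\chi)^D\le\frac1{3\chi}$, we have $I\le US_LU\le(1+\frac1{2\chi})I$. From $S_{L_0}\le(1-1/\chi)S_L$ we get $\beta=\norm{US_{L_0}U}\le1-\frac1{2\chi}$. Also $e^{-D}\le\frac1{4\chi}$.

For the decay we conjugate with an exponential weight, in the manner of Combes \& Thomas \cite{ComTho73}. By \eqref{eq_kernel},
\[
(G_L)_{\nu,\nu'}\,e^{\pi\operatorname{Re}((\bar\nu-\bar\nu')\cdot w)}=e^{\frac\pi2|w|^2}e^{-\pi i\operatorname{Im}(\bar\nu\cdot w)}\langle g_{\nu'+w},g_\nu\rangle .
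\]
So the matrix on the left has norm at most $Be^{\pi|w|^2/2}$. Taking its $j$-th power and $w=\nu/j$ gives
\[
|\langle S_L^{j-1}g,g_\nu\rangle|=|(G_L^j)_{\nu,0}|\le B^je^{-\frac\pi{2j}|\nu|^2}.
\]
Expanding $U^2$ by the binomial theorem, we find $|\langle U^2g,g_\nu\rangle|\le\frac32\,2^De^{-\frac\pi{2D}|\nu|^2}$. This implies \eqref{eq_decay}.
\end{proof}

We also need the planar square lattices $Q_p=p^{-1/2}\Z^2$. Borichev, Gr\"ochenig \& Lyubarskii \cite[Theorem 1.1]{BorGroLyu10} proved that, with absolute constants $c,C>0$,
\begin{equation}\label{eq_BGL}
A(Q_p)\ge c\,(p-1),\qquad B(Q_p)\le C,\qquad1<p\le2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem_main}(b)]
Since we may contract, we assume $\delta\le2$. Let $d_1$ be sufficiently large in terms of $\delta$. For $d<d_1$ we use a product of planar frames. For $d\ge d_1$, let $j=j(d)$ now be the number of iterations of $m(\cdot)$ needed to get below $d_1$, so that $1\le j\le2\log^*d$. We will construct a $\chi_d$-robust lattice in $\CC^d$ of density at most $\delta^{1-2^{-j}}$.

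Put $p=\delta^{2^{-j}/3}$, so that $p-1\ge\frac13\,4^{-\log^*d}\log\delta$. We give two constructions. Each has the form
\[
\L'=[\L,L],\qquad\L''=[\L',Q_p],
\]
where $L\subset\CC^m$, $m\le m(d)$ and $B(L)\le d$. The lattice $\L\subset\CC^n$, $n=d-m-1$, has density $p$ and comes from Lemma \ref{lemma_core}, with $\kappa$ from \eqref{eq_H} and $q=8^{\kappa(\kappa+3)}$. With $a=(p-1)^2/12$ it satisfies
\[
B(\L)\le102\,q\le\log d,\qquad\tau(S_\L<a)\le e^{-n/\psi(n)} .
\]
In both constructions we will find a number $a'\ge B(\L)B(L)/d$ such that, with high probability,
\begin{equation}\label{eq_goal}
\tau(S_{\L'}<a')\le d^{-6d}.
\end{equation}
If $P$ is the projection in \eqref{eq_goal}, then $S_{\L'}\ge a'(I-P)$, and Lemma \ref{lemma_net} with $\varrho=d^{-2}$ gives $A(\L')\ge a'/2$. By \eqref{eq_trace} we have $\langle S_{Q_p}^{-1}g,g\rangle=1/p$, which implies $\Pi_0\le S_{Q_p}/p$. Therefore
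\[
S_{\L''}-S_{\L'\times\{0\}}\ge A(\L')\,I\otimes(S_{Q_p}-\Pi_0)\ge A(\L')\,(1-1/p)\,A(Q_p).
\]
By associativity and Lemma \ref{lemma_short}, with high probability all vectors of $\L''$ of squared length less than $d/100$ lie in $\L\times\{0\}$. Then $\L''$ is spread, and by \eqref{eq_product} and \eqref{eq_BGL} it is $\chi$-robust with
\begin{equation}\label{eq_chi}
\chi=O\Big(\frac{B(\L)B(L)}{(p-1)^2\,a'}\Big).
\end{equation}

\emph{First construction.} Let $m=\lceil2(\log\log d)^3\rceil$, $p'=p^{1/m}$ and $L=[Q_{p'},\dots,Q_{p'}]$ with $m$ factors. Then $\L''$ has density $p^3\le\delta^{1-2^{-j}}$. We attach the factors to $\L$ one at a time, using Lemma \ref{lemma_erasure} with $U=S_{Q_{p'}}^{-1/2}$ and Lemma \ref{lemma_amplify}(a), both with $\eta=(p'-1)/4\ge(\log d)^{-2}$. Note that $1/p'+\eta\le1-\eta$ and $\frac12\eta A(Q_{p'})\ge(\log d)^{-5}$. Let $w_i$ be the trace of the spectral projection below $a(\log d)^{-5i}$ after $i$ steps. By Markov's inequality, $w_{i+1}\le d^2w_i^2$ with conditional probability at least $1-1/d$. So with high probability $w_m\le(d^2w_0)^{2^m}\le d^{-6d}$, because $2^m\ge\psi(d)^{4/3}$. This is \eqref{eq_goal} with $a'=a(\log d)^{-5m}$. As $B(L)\le C^m$, we obtain from \eqref{eq_chi}
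\begin{equation}\label{eq_first}
\chi_d\le\exp\big((\log\log d)^5\big)\le d^{1/100}.
\end{equation}

\emph{Second construction.} Let $j\ge2$ and $m=m(d)$. By induction there is a $\chi_m$-robust lattice $L\subset\CC^m$ of density at most $\delta^{1-2^{1-j}}$, where $\chi_m\le m^{1/100}$ by \eqref{eq_first}. Then $B(L)\le2\chi_m$, and $\L''$ has density at most $\delta^{1-2^{-j}}$. The window of Lemma \ref{lemma_window} has $D\le m^{1/40}$, so Lemma \ref{lemma_amplify}(b) applies with $t=n/\psi(n)$. Together with Lemma \ref{lemma_erasure} it gives
\[
\E\,\tau(S_{\L'}<a')\le\exp\big(-10^{-7}m^{9/10}t\big)\le d^{-7d},\qquad a'=\frac{a\,A(L)}{8\chi_m}.
\]
Hence \eqref{eq_goal} holds with high probability, and \eqref{eq_chi} becomes $\chi=O(q\,(p-1)^{-4}\chi_m^2)$.

We let $\chi_d$ be the better of the two constants. There is a constant $C'_\delta$ such that
\[
\log\chi_d\le2\log\chi_{m(d)}+C'_\delta(1+\log^*d)^2\qquad\text{if }j(d)\ge2,
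\]
and $\log\chi_d\le C'_\delta$ for the finitely many $d$ with $j(d)=1$. It follows that
\[
\log\chi_d\le2^{j(d)}C'_\delta(1+\log^*d)^2\le C_\delta\,5^{\log^*d}.
\]
Contracting the lattice to density $\delta$ completes the proof.
\end{proof}

Some dependence on $\eps$ in Theorem \ref{theorem_main}(a) is unavoidable. By \eqref{eq_duality}, $\eps(\L)^2$ is at least the Gaussian energy $\sum_{\mu\in\L^\circ\setminus\{0\}}e^{-\pi|\mu|^2}$. For fixed $\delta$ and $d\to\infty$, this energy is at least $1/\delta-o(1)$ by a theorem of Cohn \& de Courcy-Ireland \cite{CohCou18}. So in high dimensions a redundancy of order $\eps^{-2}$ is necessary. Proposition \ref{prop_moments} suggests that it is also sufficient, and that the frame bounds of a Haar random lattice of density $\delta>1$ tend to $(\sqrt\delta\pm1)^2$. We leave this as a conjecture.

\end{document}
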